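\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fuk}{\mathcal{F}uk}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Filtered Fukaya categories without clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ambrosioni's theorem that the Fukaya category has a
strictly unital model filtered by action. It uses no Morse--Bott moduli spaces.
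We write the Hamiltonian perturbations in closed form, let the Hamiltonians of
the pairs $(L,L)$ tend to zero, and take the limit of the structure constants of
the resulting standard Fukaya categories.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Background}
Floer complexes are filtered by action, and their differentials respect the
filtration. The higher operations of the Fukaya category need not do so, because
the curvature of the Hamiltonian perturbations can raise the action. The same
curvature places the units at positive level. Biran, Cornea and Shelukhin
\cite{BCS} bounded these errors by constants that depend on the number of
inputs. Ambrosioni \cite{Amb} removed them, and his filtered categories underlie
the quantitative results of \cite{ABC,GVZ}. His proof replaces Floer polygons by
clusters of polygons, holomorphic discs and gradient lines, which need their own
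transversality, compactness and gluing theory. We show that ordinary Floer
polygons are enough.

\subsection*{Main results}
Let $(M,\omega)$ be closed or convex at infinity, and let $\cL$ be a class of
closed monotone, weakly exact or exact Lagrangians as in
Section~\ref{s:lag}. By the \emph{standard} Fukaya category we mean the one
constructed in \cite{Se}. We reprove the main theorem of \cite{Amb}.

\begin{theorem}\label{thmA}
For every $\varepsilon>0$ there is a non-empty set of data $p$, with Floer
Hamiltonians bounded by $\varepsilon$, each of which defines an
$A_\infty$-category $\Fuk(M;p)$ with object set $\cL$. This category is strictly
unital and is filtered by the action functional. As an unfiltered category it
admits a quasi-equivalence to the standard Fukaya category that is the identity
on objects.
\end{theorem}

The precise statement is Theorem~\ref{main}. The morphism spaces are filtered
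exactly as in \cite{Amb}. For $L\ne L'$ they are Floer complexes of Hamiltonians
with values in $(\varepsilon/2,\varepsilon)$. For $L=L'$ they are spanned by the
critical points of a Morse function $f_L$, all at level zero.

The proof has three steps. First, we map each punctured disc to a simplex by
averaging its boundary labels, and pull back a fixed one-form. This gives
consistent perturbations for all discs at once. Their curvature is bounded by a
small multiple of $m-1$, where $m$ counts only the inputs between
\emph{different} Lagrangians. Adding a constant to the corresponding
Hamiltonians absorbs this error.

Second, we give the pair $(L,L)$ the Hamiltonian $f_L/n$. The generators do not
depend on $n$, and the remaining errors tend to zero. Each structure constant is
a series with coefficients in $\Z_2$, so we can pass to a limit of the
coefficients without asking what the curves converge to. Third, a change of
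coordinates over the Novikov ring makes the units strict.

We obtain a model different from the cluster model, and we do not identify its
operations with counts of clusters. Nor do we treat the continuation functors of
\cite[Section 4]{Amb}.

\subsection*{Relation to previous work}
Clusters go back to \cite{CL}. Filtered Fukaya categories of finite transversal
families were built with them in \cite{BCZ}. The idea of paying for curvature
with nearly constant positive Hamiltonians is Ambrosioni's. He controls the
curvature by induction on the discs, where we use a formula built from Whitney
forms \cite{Wh}.

Limits over perturbations appear in work of Fukaya \cite{Fu} and of Abouzaid,
Groman and Varolgunes \cite{AGV}. These are inductive or homotopy colimits,
whose morphism complexes are in general of infinite rank. A construction by
localization, due to Kuwagaki, Petr and Shende, is announced in \cite{GVZ}.
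Shrinking a Morse function is also the starting point of Fukaya and Oh
\cite{FO}, but we need none of their adiabatic analysis.

From Seidel we take the use of two copies of each object to compare categories
\cite[(10a)]{Se}, and the method for making units strict
\cite[Lemma 2.1]{Se}, which we carry out over a ring. To our knowledge the
closed formula for the perturbations and the coefficientwise limit are new. No
result of \cite{Amb} is used.

\subsection*{Organization of the paper}
Section~\ref{s:prelim} states what we need about the standard model.
Section~\ref{s:limit} constructs the limit category and compares it with the
standard one. Section~\ref{s:filt} shows that it is filtered and makes its units
strict.

\section{Preliminaries}\label{s:prelim}

\subsection{Filtered $A_\infty$-categories}\label{s:alg}
Let $\Lambda$ be the field of series $\sum a_kT^{\lambda_k}$ with $a_k\in\Z_2$
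and real $\lambda_k\to\infty$. Let $\Lambda_0$ be the valuation ring of series
with all $\lambda_k\ge0$, and $\mathfrak m$ its maximal ideal.
Finite-dimensional $\Lambda$-vector spaces carry the $T$-adic topology, in which
linear subspaces are closed.

Suppose that $V$ has a finite basis whose elements $\gamma$ have real actions
$\A(\gamma)$. Put $\A(T^\lambda\gamma)=\A(\gamma)-\lambda$, and let the action
of a sum of distinct monomials be the largest of their actions. Then
$V^{\le\alpha}=\{\A\le\alpha\}$ equals $T^{-\alpha}V^{\le0}$, and $V^{\le0}$ is
a free $\Lambda_0$-module of finite rank.

Our $A_\infty$-categories are ungraded, with operations
\[
\mu_d\colon\cA(X_0,X_1)\otimes\dots\otimes\cA(X_{d-1},X_d)\to\cA(X_0,X_d).
\]
Such a category is \emph{filtered} if the action of an output is at most the sum
of the actions of the inputs, and the units have representatives of action
$\le0$. The first condition says that $\cA^{\le0}$ is an $A_\infty$-category
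over $\Lambda_0$. For a multilinear map $\psi$ we write
$\partial\psi=\mu_1\psi+\sum\psi(\dots,\mu_1(\cdot),\dots)$.

We use two algebraic facts. Given multilinear maps $\Phi_d$ with $\Phi_1=\id$,
the functor equations can be solved recursively, over any ring, for a unique
$A_\infty$-structure $\tilde\mu$ such that
$\Phi\colon(\cA,\mu)\to(\cA,\tilde\mu)$ is an isomorphism. Such a $\Phi$ is
called a \emph{formal diffeomorphism} \cite[(1c)]{Se}. Over a field, an
$A_\infty$-functor that is bijective on objects and a quasi-isomorphism on
morphisms has an inverse up to homotopy \cite[Corollary 1.14]{Se}.

\subsection{Lagrangians}\label{s:lag}
All Lagrangians are closed and connected. In the monotone case $\cL$ consists of
the monotone Lagrangians with minimal Maslov number at least $2$ and a
prescribed area-weighted count $\mathbf d\in\Lambda_0$ of Maslov $2$ discs
through a point. It may also be the class of weakly exact Lagrangians, or of
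exact ones. In each case the area of a disc with boundary on $L\in\cL$ is
determined by its Maslov index. We assume nothing about fundamental groups.

If $M$ is not closed, we make the usual choices at infinity. Hamiltonians and
perturbations are supported in a compact convex domain that depends only on the
objects involved. Solutions stay in that domain by the maximum principle, and it
replaces $M$ in our compactness arguments.

\subsection{The standard model}
We follow \cite[Sections 8--10]{Se}, with coefficients and conventions as in
\cite[Section 3]{BCS}. See \cite{BC,Sh} for the monotone case. Several objects
may have the same underlying Lagrangian.

A Floer datum $(H,J)$ for a pair of objects defines a complex generated by the
chords $\gamma$ of $H$ between them. Put
$\A_H(\gamma)=\int_0^1H(t,\gamma(t))\,dt$. A perturbation datum on a
boundary-punctured disc $S$ consists of a domain-dependent almost complex
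structure and a form $K\in\Omega^1(S,C^\infty(M))$ that vanishes along the
boundary conditions. On the strip-like ends it equals the Floer datum, so that
$K=H\,dt$ there.

The ends and the necks created by gluing form the \emph{thin part} of $S$, and
the rest is the \emph{thick part}. Data for all discs are \emph{consistent} if
they equal the Floer data on long necks and extend smoothly to broken discs,
where they restrict to the data of the components. We take the following
standard facts as known.

\smallskip\noindent\textbf{(S1) Operations.} Consistent data can be made regular,
inductively in $d$, by arbitrarily small perturbations in the thick parts. They
then define an $A_\infty$-category by
$\mu_d(\gamma_1,\dots,\gamma_d)=\sum_uT^{\omega(u)}\gamma_0$, where $u$ runs
over the rigid solutions of $(du-X_K)^{0,1}=0$ with inputs
$\gamma_1,\dots,\gamma_d$ and output $\gamma_0$. Only finitely many of these lie
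below a given area. Different choices give categories related by
quasi-equivalences that are the identity on objects.

\smallskip\noindent\textbf{(S2) Energy.} The curvature of $K=F\,ds+G\,dt$ is
$R(K)=(\partial_sG-\partial_tF\pm\{F,G\})\,ds\wedge dt$. The sign is a
convention and plays no role. With $\|R(K)\|=\int_S\max_M|R(K)|$, every solution
satisfies
\begin{equation}\label{energy}
0\le E(u)=\tfrac12\int_S|du-X_K|^2\le
\omega(u)+\sum_{k\ge1}\A_H(\gamma_k)-\A_H(\gamma_0)+\|R(K)\|.
\end{equation}

\smallskip\noindent\textbf{(S3) Units.} If $X$ and $Y$ have the same underlying
Lagrangian, a regular datum on the disc with one output and no input defines a
cycle $c_{XY}$. In homology $c_{XY}c_{YZ}=c_{XZ}$, and $c_{XX}$ is a unit. A
homotopy from $\mu_2(c_{XX},\cdot)$ or $\mu_2(\cdot,c_{XX})$ to the identity is
obtained by counting rigid solutions over a generic path of data on the strip.
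The path starts at the triangle with that disc attached, passes through its
gluings, and ends at the translation-invariant Floer datum.

\section{A limit model for $\Fuk(M)$}\label{s:limit}

\subsection{Source spaces}
Let $d\ge2$. We view a disc with $d$ inputs as the half-plane
$\{z=x-iy:y\ge0\}$ with real punctures $z_1<\dots<z_d$ and output at $\infty$,
up to real translation and positive scaling. Put $z_0=-\infty$ and
$z_{d+1}=+\infty$. The boundary components are $I_k=(z_k,z_{k+1})$ for
$0\le k\le d$. We use the ends $z_k-r_ke^{\pi(s+it)}$, $s\le0$, at the inputs
and $z_1-r_0e^{\pi(s+it)}$, $s\ge0$, at the output, where
\begin{equation}\label{radii}
20\,r_k<\min(z_k-z_{k-1},\,z_{k+1}-z_k),\qquad r_0>20\,(z_d-z_1).
\end{equation}
Gluing replaces $z_k$ by a small copy of another configuration, whose first
point is placed at $z_k$. For long necks it preserves the form of the ends and
the inequalities \eqref{radii}. These inequalities are convex in the radii, so
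the usual induction \cite[(9g)]{Se} gives a consistent choice of such ends. An
end or neck bounded by $I_i$ and $I_j$, $i<j$, is then a half-annulus centred at
$z_{i+1}$. We say that it has \emph{type} $(i,j)$.

Let $\Delta\subset\R^{d+1}$ be the standard simplex, with vertices
$v_0,\dots,v_d$. Fix a smooth probability density $\varphi$ supported in
$[-1,1]$, and put $\varphi_z(\xi)=y^{-1}\varphi((x-\xi)/y)$. This density is
supported in the \emph{window} $[x-y,x+y]$. Define maps $S\to\Delta$ by
\[
w=\sum_kw_kv_k,\quad w_k(z)=\int_{I_k}\varphi_z,\qquad\quad
w^{ij}(z)=v_i\int_{-\infty}^{z_{i+1}}\varphi_z+v_j\int_{z_{i+1}}^{\infty}\varphi_z .
\]
They are locally constant near $\partial S$. In the coordinates of a strip of
type $(i,j)$ we have
\begin{equation}\label{edge}
w^{ij}=(1-a(t))\,v_i+a(t)\,v_j,\qquad a(t):=\int_{-\infty}^{-\cot\pi t}\varphi .
\end{equation}

We now replace $w$ by $w^{ij}$ on these strips. Fix a smooth
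$\beta\colon[0,\infty]\to[0,1]$ that equals $0$ on $[0,10]$ and $1$ on
$[20,\infty]$. With $\rho=|z-z_{i+1}|$, set
\[
\beta_{ij}=\beta\Big(\frac{\rho}{z_j-z_{i+1}}\Big)\,
\beta\Big(\frac{z_{i+1}-z_i}{\rho}\Big)\,
\beta\Big(\frac{z_{j+1}-z_{i+1}}{\rho}\Big),\qquad
\tau=w+\sum_{i<j}\beta_{ij}\,(w^{ij}-w).
\]

\begin{lem}\label{tau}
The $\beta_{ij}$ have disjoint supports. The map
$\tau=(\tau_0,\dots,\tau_d)\colon S\to\Delta$ equals $v_k$ near $I_k$, and is
given by \eqref{edge} on ends and long necks of type $(i,j)$. It extends
smoothly to broken discs. On each component it restricts to the map $\tau$ of
that component, with values in the corresponding face of $\Delta$.
\end{lem}

\begin{proof}
If $z\in\operatorname{supp}\beta_{ij}$, then $z_{i+1},\dots,z_j$ are at distance
between $0.9\rho$ and $1.1\rho$ from $z$, and the other inputs are at distance
at least $9\rho$. So $z$ determines $(i,j)$. This support meets $\partial S$
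only in $I_i\cup I_j$, near which $w^{ij}=w$ on it. By \eqref{radii},
$\beta_{ij}=1$ on ends and long necks of type $(i,j)$.

Now work on a compact subset of one component of a broken disc, in its own
coordinate $z$. As the gluing parameters tend to zero, some inputs collide in
groups, depending smoothly on the parameters, and the others escape to
$\pm\infty$. By the distance estimate, $\beta_{ij}$ vanishes unless
$\{z_{i+1},\dots,z_j\}$ is a union of these groups. The remaining $\beta_{ij}$
and $w^{ij}$, and also $w$, are smooth in the parameters. At parameter zero they
are given by the formulas for the component.
\end{proof}

\subsection{Perturbation data}\label{s:data}
Take a second copy $\hat\cL=\{\hat L:L\in\cL\}$ of $\cL$. It will carry a fixed
standard Fukaya category for comparison. Our objects are the elements of
$\cL\sqcup\hat\cL$. Fix a compatible metric on $M$ and a number
$\delta\in(0,1]$, to be specified in Section~\ref{s:filt}.

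For each $L$ choose a generic Morse function $f_L$, and extend it to $M$ so that
near $L$ it is constant on the fibres of a Weinstein neighbourhood. Take it so
small that, for $0<\eta\le1$, the chords of $\eta f_L$ from $L$ to $L$ are
nondegenerate and are the constant chords at the critical points. For distinct
objects $X,Y$ choose generic functions $h^{X,Y}=-h^{Y,X}$ on $M$ with
$\|h^{X,Y}\|_{C^1}\le\delta$, whose time-one maps make $X$ transverse to $Y$.
For $n\in\mathbb N\cup\{\infty\}$ put
\[
h_n^{X,Y}=h^{X,Y}\quad(X\ne Y),\qquad h_n^{\hat L,\hat L}=f_L,\qquad
h_n^{L,L}=f_L/n .
\]
For finite $n$ we use the Floer Hamiltonians $a'(t)h_n^{X,Y}$. Their chords do
not depend on $n$. Choose regular almost complex structures for them,
independent of $n$ except for the pairs $(L,L)$.

On a disc whose boundary components $I_k$ are labelled by objects $X_k$, define
\begin{equation}\label{K}
K_n=\sum_{i<j}h_n^{X_i,X_j}\,(\tau_i\,d\tau_j-\tau_j\,d\tau_i).
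\end{equation}
By Lemma~\ref{tau} this vanishes near $\partial S$, equals
$a'(t)h_n^{X_i,X_j}dt$ on ends and long necks of type $(i,j)$, and is
consistent.

Use (S1) to pass to regular consistent data with Hamiltonian terms
$K_n+\kappa_n$, as follows. At each step of the induction, $\kappa_n$ is
prescribed on the boundary of the moduli space. Extend it by gluing and cut-off
functions that do not depend on $n$. Then add a generic term of $C^1$-norm at
most $1/n$, supported in a fixed region of the thick parts. For tuples in
$\hat\cL$, keep the data chosen for $n=1$. Choose all almost complex structures
in one small convex $C^0$-neighbourhood of a fixed structure, so that their
metrics are uniformly equivalent.

For a fixed tuple, compactness of the space of broken discs gives the following.

\begin{itemize}
\item[($*$)] Each disc is the union of a thick part and at most $2d-1$ strips,
on which $\tau$ is given by \eqref{edge} and $\kappa_n=0$. The thick parts range
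over finitely many compact families that do not depend on $n$. On them
$K_n+\kappa_n$ is bounded in $C^1$. If the tuple lies in $\cL$, then
$K_n+\kappa_n\to K_\infty$ in $C^1$ on them.
\end{itemize}

We obtain standard categories $\cA_n$, with operations $\mu_d^n$ on vector
spaces that do not depend on $n$.

It remains to fix the data for the cycles $c^n_{XY}$ of (S3). For $c^n_{LL}$ use
$f_L/n$ times a fixed one-form, perturbed by at most $1/n$ in $C^1$ in a fixed
compact region. For all other pairs use data independent of $n$.

The solutions counted by $c^n_{LL}$, and by $\mu_1^n$ on the pair $(L,L)$, close
up to discs with boundary on $L$. Their Maslov indices, and hence their areas,
are determined by the critical points at their ends. Therefore
\begin{equation}\label{finite}
\text{for each pair of objects, $\mu_1^n$ and $c^n_{XY}$ take finitely many
values as $n$ varies.}
\end{equation}

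\subsection{Finiteness of areas}
To obtain Novikov series in the limit, we need to control the exponents
uniformly in $n$.

\begin{lem}\label{areas}
Fix a tuple $(X_0,\dots,X_d)$ with $d\ge2$, and a number $A$. The areas
$\omega(u)\le A$ of the solutions counted by $\mu_d^n$, for all $n$ together,
form a finite set.
\end{lem}

\begin{proof}
By (S1) we may assume that $n$ is large. Constants $C$ will not depend on $n$ or
$u$. By \eqref{energy} and ($*$) we have $E(u)\le C$.

Let $Z\subset\R^{d+1}\times M$ be the union of the submanifolds
$\{v_i\}\times X_i$ and of the paths
\[
t\mapsto\big((1-a(t))v_i+a(t)v_j,\ \gamma(t)\big),
\]
where $i<j$ and $\gamma$ is a chord of $a'(t)h_\infty^{X_i,X_j}$ from $X_i$ to
$X_j$. For each $(i,j)$ these paths form finitely many disjoint arcs, or the
band $[v_i,v_j]\times L$ when $X_i=X_j=L\in\cL$. So $Z$ is a finite complex, and
$\omega$ vanishes on each of its smooth pieces. The map $(\tau,u)$ defines a
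class in the finitely generated group $H_2(\R^{d+1}\times M,Z;\Z)$, and this
class determines $\omega(u)$.

Represent a basis of $H^2(\R^{d+1}\times M,Z;\R)$ by closed forms $\sigma$ that
vanish on a neighbourhood $N$ of $Z$. It suffices to bound the integrals
$\int_S(\tau,u)^*\sigma$. The integrand vanishes where $(\tau,u)\in N$, and
elsewhere it is at most
\[
C\big(|du-X_K|^2+|d\tau|^2+|X_K|^2\big),\qquad K=K_n+\kappa_n .
\]
The integral of the first term is at most $CE(u)$. The other two terms have
bounded integral over the thick part, and are pointwise bounded on the strips of
($*$). So we only have to bound, on each strip, the measure of the set of $s$
for which $(\tau,u)(s,\cdot)$ leaves $N$.

There is $\hbar>0$ such that, for large $n$, every such slice satisfies
\[
\int_0^1|\partial_tu-X_K(\partial_t)|^2\,dt\ge\hbar .
\]
Otherwise, by Arzel\`a--Ascoli, a sequence of such slices with $n\to\infty$
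would converge uniformly to one of the paths in $Z$. The measure in question is
therefore at most $CE(u)/\hbar$.
\end{proof}

\subsection{Definition of the limit category}
Fix a non-principal ultrafilter on $\mathbb N$. We say that a statement holds
for \emph{almost all} $n$ if it holds on a set in the ultrafilter. A sequence in
a finite set takes exactly one value for almost all $n$.

By \eqref{finite}, for each pair of objects we have $\mu_1^n=\mu_1$ and
$c^n_{XY}=c_{XY}$ for almost all $n$, with fixed $\mu_1$ and $c_{XY}$. For
$d\ge2$, define the coefficient of $T^\lambda\gamma_0$ in
$\mu_d(\gamma_1,\dots,\gamma_d)$ to be the element of $\Z_2$ that occurs as this
coefficient in $\mu_d^n(\gamma_1,\dots,\gamma_d)$ for almost all $n$.

By Lemma~\ref{areas} this defines Novikov series, and on each tuple
$\mu_d^n\to\mu_d$ in the $T$-adic topology along the ultrafilter. Each
$A_\infty$-equation involves finitely many tuples, so it holds in the limit.
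Call the resulting category $\cB$, and write $\cB_{\cL}$ and $\cB_{\hat\cL}$ for
its two full subcategories. The data on $\hat\cL$ do not depend on $n$, so
$\cB_{\hat\cL}$ is a standard Fukaya category.

\begin{prop}\label{compare}
There is a quasi-equivalence $\cB_{\cL}\to\cB_{\hat\cL}$ that sends each $L$ to
$\hat L$.
\end{prop}

\begin{proof}
Let $\zeta$ be a cycle. By (S3), for almost all $n$ the elements
\[
\mu_2^n(c_{XY},c_{YZ})+c_{XZ},\qquad \mu_2^n(c_{XX},\zeta)+\zeta,\qquad
\mu_2^n(\zeta,c_{XX})+\zeta
\]
lie in the image of $\mu_1$. This image is closed, so their limits lie in it
too. Hence $H(\cB)$ is unital and $c_L:=c_{L\hat L}$ is an isomorphism in it.

Let $\mathcal P$ be the $A_\infty$-category with objects $\cL$ and morphisms
\[
\mathcal P(L,L')=\cB(L,L')\oplus\cB(L,\hat L')\oplus\cB(\hat L,\hat L').
\]
We regard these as the triangular morphisms between the twisted complexes
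$\operatorname{Cone}(c_L)$ and $\operatorname{Cone}(c_{L'})$, with the usual
operations \cite[(3l)]{Se}. The projections to the first and last summands are
strict functors $\mathcal P\to\cB_{\cL}$ and $\mathcal P\to\cB_{\hat\cL}$. Their
kernels are the cones of multiplication by $c_L$ and by $c_{L'}$, and so are
acyclic. Invert the first projection and compose with the second.
\end{proof}

\section{$\varepsilon$-Perturbation data and the filtered structure}\label{s:filt}

Theorem~\ref{thmA} follows from the next statement with
$\varepsilon'=\varepsilon/2$.

\begin{thm}\label{main}
Let $0<\varepsilon'<\varepsilon$. There is a non-empty set of data $p$, each
defining an $A_\infty$-category $\Fuk(M;p)$ over $\Lambda$ with object set
$\cL$, such that:
\begin{enumerate}
\item For $L\ne L'$ the morphism complex is the Floer complex of a regular datum
whose Hamiltonian $H^{L,L'}$ has values in $(\varepsilon',\varepsilon)$. For
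$L=L'$ it is spanned by the critical points of $f_L$, and it equals the Floer
complex of arbitrarily small multiples of $f_L$.
\item The category is filtered by the action functional
\[
\A(T^\lambda\gamma)=-\lambda+\int_0^1H^{L,L'}(t,\gamma(t))\,dt,\qquad
\text{where }H^{L,L}:=0,
\]
and it has strict units of action $0$.
\item There is a quasi-equivalence from it to the standard Fukaya category that
is the identity on objects.
\end{enumerate}
\end{thm}

The proof occupies the rest of this section. From now on all objects lie in
$\cL$.

\subsection{The curvature estimate}

\begin{prop}\label{curv}
Let $m$ be the number of indices $k$ with $L_{k-1}\ne L_k$ in a tuple
$(L_0,\dots,L_d)$. On every disc with these labels,
\[
\|R(K_\infty)\|\le C_0\,\delta\max(m-1,0),
\]
where $C_0$ depends only on $\varphi$ and $\beta$.
\end{prop}

\begin{proof}
If $m=0$ then $K_\infty=0$, so let $m\ge1$. We use the hyperbolic metric
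$y^{-2}(dx^2+dy^2)$ on $S$. Constants $C$ depend only on $\varphi$ and $\beta$.
Differentiating the definitions gives
\begin{equation}\label{wk}
w_k+|dw_k|\le C\,\big|I_k\cap[x-y,x+y]\big|/y
\end{equation}
and $|d\beta_{ij}|+|dw^{ij}|\le C$. Hence $\sum_k|d\tau_k|\le C$.

The $m$ inputs at which the label changes cut out $m-1$ bounded intervals $G$,
which we call \emph{gaps}. Put
\[
F(z)=\sum_{G\subset[x-2y,\,x+2y]}|G|/y\ \le\ 4 .
\]
A gap of length $g$ contributes
$\int_{g/4}^\infty g\,(4y-g)\,y^{-3}\,dy=8$ to the integral of $F$. So
$\int_SF=8(m-1)$, and it suffices to show that $|R(K_\infty)|\le C\delta F$
almost everywhere.

We claim that for almost every $z$ there are two labels $P,Q$, possibly equal,
such that
\begin{equation}\label{two}
\sum_{k:\ L_k\notin\{P,Q\}}\big(\tau_k+|d\tau_k|\big)\le CF\qquad\text{at }z.
\end{equation}
Suppose first that $z$ lies in no $\operatorname{supp}\beta_{ij}$, so that
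$\tau=w$ near $z$. Let $P,Q$ be the labels at the two ends of the window. An
interval $I_k$ with another label that meets the window lies in a gap contained
in the window. So \eqref{two} follows from \eqref{wk}.

Suppose next that $z\in\operatorname{supp}\beta_{ij}$, and take $P=L_i$ and
$Q=L_j$. For the other labels we have $\tau_k=(1-\beta_{ij})w_k$. The window
lies in $(z_i,z_{j+1})$. So if $I_k$ has another label and meets the window, it
lies in a gap contained in $[z_{i+1},z_j]$. In that case the length
$\ell=z_j-z_{i+1}$ satisfies $10\ell\le\rho\le2y+\ell$. Thus $\ell\le y$, and
$[z_{i+1},z_j]\subset[x-2y,x+2y]$. Again \eqref{two} follows from \eqref{wk}.

Since $h_\infty$ is antisymmetric on $\cL$, we have
$K_\infty=\sum_{i,j}h_\infty^{L_i,L_j}\tau_i\,d\tau_j$. Put
$\tau_P=\sum_{L_k=P}\tau_k$, and define $\tau_Q$ likewise. Then
\[
K_\infty=h_\infty^{P,Q}\,(\tau_P\,d\tau_Q-\tau_Q\,d\tau_P)+K',
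\]
where every term of $K'$ involves a label other than $P$ and $Q$. By
\eqref{two}, the exterior derivative of $K'$ along $S$ and the derivative of
$K'$ along $M$ are at most $C\delta F$ at $z$.

The first term vanishes if $P=Q$. Otherwise its exterior derivative is
$2h^{P,Q}d\tau_P\wedge d\tau_Q$. This is at most $C\delta F$, because
$d\tau_Q=-d\tau_P-\sum_{L_k\notin\{P,Q\}}d\tau_k$. Finally
$\{h^{P,Q},h^{P,Q}\}=0$, so every nonzero Poisson bracket in the curvature
involves $K'$. The bracket term is therefore at most $C\delta^2F\le C\delta F$.
\end{proof}

Put $c=(\varepsilon+\varepsilon')/2$, and choose $\delta\in(0,1]$ with
\[
C_0\delta\le c,\qquad \delta\max a'<(\varepsilon-\varepsilon')/2 .
\]
For $L\ne L'$ set $H^{L,L'}=c+a'(t)h^{L,L'}$. This has values in
$(\varepsilon',\varepsilon)$, and the constant $c$ changes neither the chords
nor Floer's equation. Define $\A$ as in Theorem~\ref{main}, and let $\A_n$ be
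the action for the Hamiltonians $a'(t)h_n$. Then $\A=\A_n+c$ on chords between
different Lagrangians. On critical points, $\A=0$ and $\A_n=f_L/n\to0$.

\begin{lem}\label{filtered}
The operations of $\cB_{\cL}$ preserve the filtration defined by $\A$.
\end{lem}

\begin{proof}
A term $T^\lambda\gamma_0$ of $\mu_d(\gamma_1,\dots,\gamma_d)$ occurs in
$\mu_d^n(\gamma_1,\dots,\gamma_d)$ for arbitrarily large $n$. By
\eqref{energy}, ($*$) and Proposition~\ref{curv},
\[
\A_n(T^\lambda\gamma_0)-\sum_{k\ge1}\A_n(\gamma_k)\le c\max(m-1,0)+o(1).
\]
This also holds for $d=1$, where there is no curvature. Let $n\to\infty$. If
$m=0$, all the labels agree and we get $\lambda\ge0$, as required. If $m\ge1$,
passing from $\A_n$ to $\A$ adds $mc$ to the inputs and at most $c$ to the
output. So
\[
\A(T^\lambda\gamma_0)-\sum_{k\ge1}\A(\gamma_k)\le c(m-1)+c-mc=0 .\qedhere
\]
\end{proof}

\subsection{The units}
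Write $e_L=c_{LL}$.

\begin{lem}\label{units}
We have $\A(e_L)\le0$. The maps $\mu_2(e_L,\cdot)$ on $\cB^{\le0}(L,L')$ and
$\mu_2(\cdot,e_L)$ on $\cB^{\le0}(L',L)$ are chain homotopic to the identity
over $\Lambda_0$.
\end{lem}

\begin{proof}
The curvature of the disc defining $c^n_{LL}$ tends to zero, so \eqref{energy}
gives $\A(e_L)\le0$. We treat left multiplication. Right multiplication is the
same, with $1-\tau_0$ in place of $\tau_2$.

We first choose the path in (S3) so that its curvature tends to zero uniformly
as $n\to\infty$. On the triangle $(L,L,L')$ we have
$K_\infty=h_\infty^{L,L'}d\tau_2$, which is flat. So the curvature of the glued
data tends to zero, uniformly in the gluing length. At a fixed gluing length the
Hamiltonian term is
\[
h_n^{L,L'}\,d\tau_2+\kappa_n' .
\]
Here $\tau_2$ is extended by zero over the attached disc, and $\kappa_n'$ is
supported in a fixed compact set and tends to zero in $C^1$. Scale $\kappa_n'$
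to zero. Then deform the two ends to the standard ends of the strip, and deform
$\tau_2$ to $a(t)$ through functions $g$ that equal $a(t)$ on the ends and are
locally constant near the boundary. Every form $h_n^{L,L'}dg$ is flat. A
sufficiently small perturbation makes the whole path generic.

Let $V$ be the space of linear endomorphisms of $\cB(L,L')$, and let $V_0$ be
the lattice of those that preserve the filtration. Fix $\eta>0$. By
\eqref{energy}, the homotopy just constructed lies in $T^{-\eta}V_0$ for large
$n$. Hence
\[
\mu_2^n(e_L,\cdot)+\id\in T^{-\eta}\,\partial V_0\qquad\text{for almost all }n.
\]
The module $\partial V_0$ is finitely generated and torsion-free over the
valuation ring $\Lambda_0$, so it is free. Extending a basis of it to a basis of
$V$ shows that the sets $T^{-\eta}\partial V_0$ are closed, and that their
intersection over $\eta>0$ is $\partial V_0$. Therefore
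$\mu_2(e_L,\cdot)+\id\in\partial V_0$.
\end{proof}

\subsection{Strict units}
The last step is algebraic. It is the analogue over $\Lambda_0$ of
\cite[Lemma 2.1]{Se}.

\begin{lem}\label{strict}
Let $\cC$ be an $A_\infty$-category over $\Lambda_0$ whose morphism modules are
free of finite rank, with $\cC(X,X)\ne0$ for all $X$. Suppose that each object
has a cycle $e$ for which $\mu_2(e,\cdot)$ and $\mu_2(\cdot,e)$ are chain
homotopic to the identity. Then a formal diffeomorphism over $\Lambda_0$ makes
$\cC$ strictly unital, with units that are nonzero modulo $\mathfrak m$.
\end{lem}

\begin{proof}
If $e\equiv0$ modulo $\mathfrak m$, then $\cC(X,X)/\mathfrak m$ is acyclic and
nonzero. So some boundary is nonzero modulo $\mathfrak m$, and we add it to $e$.
This preserves the hypothesis. There are now linear forms $\theta$ on the
modules $\cC(X,X)$ with $\theta(e)=1$. Put $\theta=0$ on morphisms between
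different objects.

\emph{The product.} Choose $l$ and $r$ with $\partial l=\mu_2(e,\cdot)+\id$ and
$\partial r=\mu_2(\cdot,e)+\id$. On each $\cC(X,X)$ the element
$\zeta=l(e)+r(e)$ is a cycle. The chain map
$\mu_2(\cdot,\zeta)+\partial\big(\theta(\cdot)\,l(\zeta)\big)$ sends $e$ to
$\mu_2(e,\zeta)+\mu_1l(\zeta)=\zeta$. Adding it to $l$, we may assume that
$l(e)=r(e)$. Put
\[
\Phi_2(x_1,x_2)=\theta(x_1)\,l(x_2)+\theta(x_2)\,r(x_1)
+\theta(x_1)\theta(x_2)\,l(e).
\]
Then $\Phi_2(e,\cdot)=l$ and $\Phi_2(\cdot,e)=r$. So $e$ is a strict unit for
the new product $\tilde\mu_2=\mu_2+\partial\Phi_2$.

\emph{The higher operations.} For a map $\psi$ with $q$ inputs, let $s_j\psi$ be
obtained by inserting $e$ after the $j$th input. Let
$b\psi=\sum_{k=0}^{q+1}b^k\psi$ be given by the Hochschild formula for $\mu_2$.
Thus $b^0$ and $b^{q+1}$ multiply $\psi$ by the first and the last input, and
the other $b^k$ multiply inputs $k$ and $k+1$. Since $e$ is a strict unit for
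$\mu_2$,
\begin{equation}\label{simp}
s_jb^k=\begin{cases}
b^ks_{j-1}&k<j,\\ \id&k=j,\ j+1,\\ b^{k-1}s_j&k>j+1.
\end{cases}
\end{equation}
Let $d\ge3$ and $0\le i<d$. Suppose that $\mu_3,\dots,\mu_{d-1}$ vanish whenever
an input is $e$, and that $s_j\mu_d=0$ for $j<i$. Put $\psi=s_i\mu_d$. Applying
$s_i$ to the $A_\infty$-equations with $d$ and $d+1$ inputs gives
\[
\partial\psi=0,\qquad \partial(s_i\mu_{d+1})=s_ib\mu_d .
\]
Take the formal diffeomorphism whose only higher components are
$\Phi_{d-1}=\psi$ and $\Phi_d=s_i\mu_{d+1}$. It does not change
$\mu_1,\dots,\mu_{d-1}$, and by \eqref{simp} it replaces $\mu_d$ by
\[
\tilde\mu_d=\mu_d+b\psi+s_ib\mu_d=\mu_d+\sum_{k\le i}b^k\psi .
\]
Since $s_j\psi=0$ for $j<i$, another use of \eqref{simp} gives
$s_j\tilde\mu_d=0$ for all $j\le i$.

Proceed by induction on $i$ and then on $d$. The steps for $\mu_d$ only alter
components with at least $d-1$ inputs, so the infinite composition of these
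formal diffeomorphisms is well defined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{filtered} and~\ref{units}, the category $\cB_{\cL}^{\le0}$
satisfies the hypotheses of Lemma~\ref{strict}. Apply that lemma and extend
scalars to $\Lambda$. This defines $\Fuk(M;p)$, where $p$ records the data of
Section~\ref{s:data}, the ultrafilter and the formal diffeomorphism.

The formal diffeomorphism does not change the morphism complexes, which gives
(1). It is defined over $\Lambda_0$, so the new operations preserve the
filtration. The strict units lie in $\cB^{\le0}$ and are nonzero modulo
$\mathfrak m$, so they have action $0$. This gives (2). Finally, the inverse of
the formal diffeomorphism, followed by the functor of
Proposition~\ref{compare}, gives (3).
\end{proof}

\begin{rem}
It is argued in \cite[Section 3.3]{Amb} that the standard model cannot have both
filtered operations and units at level zero. Our proof is consistent with this.
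We make no such claim for any $\cA_n$, only for their limit.
\end{rem}

\end{document}
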